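\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IED}{\mathrm{IED}}
\newcommand{\essinf}{\mathrm{ess\,inf}}
\newcommand{\lo}{\underline{I}}
\newcommand{\up}{\overline{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Inverse Exponential Decay: An Elementary Proof\\ for the Stochastic Fixed Point Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burdzy, Ko{\l}odziejek and Tadi\'c found the logarithmic left tail of the solution to $X\stackrel{d}{=}AX+B$ for nonnegative, positively quadrant dependent coefficients, with $B$ of inverse exponential decay (IED). We give a one-page proof of their theorem under the original assumptions. One bound follows from a union bound and H\"older's inequality, and the other from the monotonicity of a single function along geometric progressions. Their results on series with geometrically bounded weights and on lower envelopes are then obtained as consequences.

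\medskip\noindent
\emph{Keywords:} tail estimates, stochastic fixed point equation, small deviations, ARMA models.
\end{abstract}

\section{Introduction}

This note concerns the probability that a solution to the stochastic fixed point equation
\begin{equation}\label{sfpe}
X\stackrel{d}{=}AX+B,\qquad X\text{ independent of }(A,B),
\end{equation}
is close to zero. The coefficients $A$ and $B$ are nonnegative throughout. Most of the literature on \eqref{sfpe} deals with large values of $X$; see the book \cite{BDM}. The logarithmic asymptotics of $\P(X<x)$ as $x\to0^+$ were found by Burdzy, Ko{\l}odziejek and Tadi\'c \cite{BKT19} for a class of variables $B$ that includes the inverse gamma laws. The case of constant $A$ had been treated with Laplace transforms by Aurzada \cite[Sect.~3.3]{Aurzada}, who credits a version with slightly stronger assumptions to Borovkov and Ruzankin.

\subsection{Review of the main results}

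The following class was introduced in \cite{BKT19}.

\begin{defin}
Let $\rho>0$, let $0\le\lambda<\infty$, and let $L$ be slowly varying at $0$. A random variable $Z\ge0$ is $\IED^\rho_L(\lambda)$ if
\[
\lim_{x\to0^+}x^\rho L(x)\log\P(Z<x)=-\lambda .
\]
\end{defin}

The main theorem of \cite{BKT19}, stated below as Theorem \ref{main}, says that if $B$ is $\IED^\rho_L(\lambda)$ and the coefficients are positively quadrant dependent, then $X$ is $\IED^\rho_L(\Lambda)$ with
\begin{equation}\label{Lambda}
\Lambda=\frac{\lambda}{\left(1-a^{\rho/(1+\rho)}\right)^{1+\rho}},\qquad a=\essinf(A).
\end{equation}

We know of two earlier proofs. The original one uses de Bruijn's Tauberian theorem, an inequality of Tchen, and a theorem on infinite series of IED variables which has a long proof of its own. The second is due to the same authors \cite[Thm.~4.1 and Sect.~5]{BKT22} and applies to other forms of dependence as well; see \cite{LBK} for its right tail analogue. It introduces a local dependence measure and studies the fixed points of a Legendre-type transform of that measure. One bound is then proved by constructing an auxiliary stochastic minorant of $X$. The other is proved in two stages, a rough estimate based on Potter's bounds followed by a sharp one.

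None of these tools is needed in our proof. From the theory of regular variation it uses only the definition and the fact that $x^\rho L(x)\to0$. Remark \ref{credit} says which ideas are shared with the earlier proofs and where the savings come from.

We will also deduce the series theorem \cite[Thm.~4.7]{BKT19} from Theorem \ref{main}, reversing the original order, and give a short proof of the lower envelope theorems \cite[Thms.~6.3 and~7.8]{BKT19}. Series whose weights decay more slowly than geometrically \cite[Thm.~4.4]{BKT19} play no role in these results and are not considered.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} contains the entire proof of the main theorem. The applications to series and to ARMA models are in Sections \ref{sec:series} and \ref{sec:arma}.

\section{Preliminaries}\label{sec:prelim}

As usual, a slowly varying function $L$ is positive and measurable, and $L(tx)/L(x)\to1$ as $x\to0^+$ for every $t>0$. It satisfies $x^\eps L(x)\to0$ for every $\eps>0$; see \cite[Prop.~1.3.6]{BGT}. Put
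\[
H(x)=\frac1{x^\rho L(x)},\qquad \gamma=\frac1{1+\rho}.
\]
Then $\gamma+\rho\gamma=1$ and, as $x\to0^+$,
\begin{equation}\label{H}
H(x)\to\infty,\qquad H(tx)/H(x)\to t^{-\rho}\quad\text{for every }t>0.
\end{equation}

For a random variable $Z\geq0$ define two numbers in $[0,\infty]$,
\[
\lo(Z)=\liminf_{x\to0^+}\frac{-\log\P(Z<x)}{H(x)},\qquad
\up(Z)=\limsup_{x\to0^+}\frac{-\log\P(Z<x)}{H(x)}.
\]
Both are nondecreasing in $Z$, and $Z$ is $\IED^\rho_L(\lambda)$ exactly when both equal $\lambda$. By \eqref{H}, for $t>0$,
\begin{equation}\label{scale}
\liminf_{x\to0^+}\frac{-\log\P(Z<tx)}{H(x)}=t^{-\rho}\lo(Z),
\end{equation}
and likewise for $\up$. Thus $\lo(cZ)=c^\rho\lo(Z)$ and $\up(cZ)=c^\rho\up(Z)$ for $c>0$. This is also true for $c=0$, with the convention $0\cdot\infty=0$.

\begin{defin}
Random variables $A$ and $B$ are positively quadrant dependent if $\P(A>s,B>t)\ge\P(A>s)\P(B>t)$ for all real $s,t$.
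\end{defin}

The covariance of two indicators is unchanged when both events are replaced by their complements. Doing so and taking limits from the left in $s$ and $t$, we get
\begin{equation}\label{pqd}
\P(A<s,\,B<t)\ge\P(A<s)\,\P(B<t).
\end{equation}
Finally, $a=\essinf(A)$ means that $A\ge a$ a.s.\ and $\P(A<r)>0$ for all $r>a$.

\section{Random multiplicative coefficient}\label{sec:main}

\begin{thm}[{\cite[Thm.~7.6]{BKT19}}]\label{main}
Let $(A_i,B_i)_{i\ge1}$ be independent copies of a vector $(A,B)$ such that
\begin{enumerate}[(i)]
\item $A$ and $B$ are nonnegative and positively quadrant dependent;
\item $-\infty\le\E[\log A]<0$ and $\E[\log^+B]<\infty$;
\item $B$ is $\IED^\rho_L(\lambda)$.
\end{enumerate}
Then the series $S=\sum_{i\ge1}A_1\cdots A_{i-1}B_i$ converges a.s., its law is the unique solution to \eqref{sfpe}, and $S$ is $\IED^\rho_L(\Lambda)$ with $\Lambda$ given by \eqref{Lambda}.
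\end{thm}

The proof uses one lemma. Note that its variables are not assumed to be IED.

\begin{lemma}\label{super}
If $Y,Z\ge0$ are independent, then $\lo(Y+Z)^\gamma\ge\lo(Y)^\gamma+\lo(Z)^\gamma$.
\end{lemma}

\begin{proof}
By monotonicity of $\lo$ we may assume that $u=\lo(Y)$ and $v=\lo(Z)$ are finite. Fix an integer $N\ge1$ and let $s_j=j/N$ and $t_j=1-(j-1)/N$. If $Y+Z<x$, then $s_{j-1}x\le Y<s_jx$ for some $j\in\{1,\dots,N\}$, and then $Z<t_jx$. Hence
\[
\P(Y+Z<x)\le N\max_{1\le j\le N}\P(Y<s_jx)\,\P(Z<t_jx).
\]
Since $H(x)\to\infty$, this and \eqref{scale} give $\lo(Y+Z)\ge\min_j\,(us_j^{-\rho}+vt_j^{-\rho})$. By H\"older's inequality, for all $s,t>0$,
\[
u^\gamma+v^\gamma=(us^{-\rho})^\gamma s^{\rho\gamma}+(vt^{-\rho})^\gamma t^{\rho\gamma}
\le(us^{-\rho}+vt^{-\rho})^\gamma(s+t)^{\rho\gamma}.
\]
Therefore $u^\gamma+v^\gamma\le\lo(Y+Z)^\gamma(1+1/N)^{\rho\gamma}$. Let $N\to\infty$.
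\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: existence and uniqueness.} By (ii), the law of large numbers and the Borel--Cantelli lemma, a.s.,
\[
\lim_{n\to\infty}(A_1\cdots A_n)^{1/n}<1,\qquad \limsup_{n\to\infty}B_n^{1/n}\le1.
\]
So the series converges by the root test. Splitting off its first term shows that $S$ solves \eqref{sfpe}. Any solution $X$, taken independent of $(A_i,B_i)_{i\ge1}$, has for every $n$ the law of $\sum_{i\le n}A_1\cdots A_{i-1}B_i+A_1\cdots A_nX$, and this tends to $S$ a.s. Hence $X\stackrel{d}{=}S$.

From now on $S$ is independent of $(A,B)$. Note that $a<1$, by (ii).

\medskip
\emph{Step 2: $\up(S)\le\Lambda$.} Let $F(x)=\P(S<x)$. Fix $r\in(a,1)$ and put
\[
y=r^{-\gamma}>1,\qquad q=r^{\rho\gamma}<1,\qquad\text{so that}\qquad ry=q=y^{-\rho}.
\]
If $A<r$, $B<(1-q)x$ and $S<yx$, then $AS+B<x$. So \eqref{sfpe} and \eqref{pqd} give, for all $x>0$,
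\begin{equation}\label{step}
F(x)\ge\P(A<r)\,\P\big(B<(1-q)x\big)\,F(yx).
\end{equation}
The first two factors on the right are positive, because $r>a$ and $\lambda<\infty$. Since $F(y^nx)\to1$ as $n\to\infty$, it follows that $F(x)>0$ for all $x>0$.

Take any $\kappa>\lambda(1-q)^{-1-\rho}$ and consider
\[
G(x)=F(x)e^{\kappa H(x)}.
\]
By \eqref{step}, (iii) and \eqref{H},
\[
\liminf_{x\to0^+}\frac{\log G(x)-\log G(yx)}{H(x)}\ge-\lambda(1-q)^{-\rho}+\kappa(1-q)>0.
\]
Thus there is $x_0>0$ such that $G(x)\ge G(yx)$ for $0<x\le x_0$. Given such an $x$, let $n$ be the least integer with $y^nx>x_0$. Then
\[
G(x)\ge G(yx)\ge\dots\ge G(y^nx)\ge F(y^nx)\ge F(x_0)>0.
\]
This says that $F(x)\ge F(x_0)e^{-\kappa H(x)}$ on $(0,x_0]$, so $\up(S)\le\kappa$. Let $\kappa\downarrow\lambda(1-q)^{-1-\rho}$ and then $r\downarrow a$.

\medskip
\emph{Step 3: $\lo(S)\ge\Lambda$.} We have $S\stackrel{d}{=}AS+B\ge aS+B$, so by Lemma \ref{super},
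\[
\lo(S)^\gamma\ge\lo(aS+B)^\gamma\ge a^{\rho\gamma}\lo(S)^\gamma+\lambda^\gamma.
\]
Since $\lo(S)<\infty$ by Step 2, we get $\lo(S)^\gamma\ge\lambda^\gamma/(1-a^{\rho\gamma})=\Lambda^\gamma$.
\end{proof}

\begin{remark}\label{credit}
Step 1 is classical; see \cite{Vervaat,BDM}.

An inequality of the type \eqref{step} is used and iterated in \cite[Lemmas~4.4 and~4.5]{BKT22}, and analogous iterations for Laplace transforms appear in \cite{Aurzada,BKT19}. In those papers the iteration produces a sum with a growing number of terms, which then has to be estimated. Passing to $G$, a comparison like the one in the usual proof of the Stolz--Ces\`aro theorem, removes that sum and gives finiteness and the sharp constant together.

Slicing the range of one variable, as in Lemma \ref{super}, is a standard device and is used in \cite[Thm.~3.9]{BKT22}. Putting the unknown lower limit on both sides of an inequality, as in Step 3, is done for Laplace transforms in \cite{BKT19}. The sum rule \cite[Thm.~3.10]{BKT19} and \cite[Thm.~3.9]{BKT22} are both stated for variables already known to be IED. Lemma \ref{super} concerns lower limits, so it applies directly to the unknown $S$. This is why neither a transform nor an auxiliary minorant is required.
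\end{remark}

\section{Infinite IED-series}\label{sec:series}

The following corollary contains \cite[Thm.~4.7]{BKT19}.

\begin{corol}\label{series}
Let $(B_i)_{i\geq1}$ be i.i.d.\ $\IED^\rho_L(\lambda)$ variables with $\E[\log^+B_1]<\infty$. Suppose that $0\le\psi_k\le C\beta^k$ for $k\ge0$, where $C>0$ and $0<\beta<1$. Then for $1\le n\le\infty$ the sum $T_n=\sum_{0\le k<n}\psi_kB_{k+1}$ is a.s.\ finite and $\IED^\rho_L(\Lambda_n)$, where
\[
\Lambda_n=\lambda\Big(\sum_{0\le k<n}\psi_k^{\rho/(1+\rho)}\Big)^{1+\rho}.
\]
\end{corol}

\begin{proof}
Lemma \ref{super} has a counterpart for upper limits: for independent $Y,Z\ge0$,
\begin{equation}\label{sub}
\up(Y+Z)^\gamma\le\up(Y)^\gamma+\up(Z)^\gamma.
\end{equation}
Indeed, suppose the right side is finite, and take $u>\up(Y)$, $v>\up(Z)$ and $s=u^\gamma/(u^\gamma+v^\gamma)$. From $\P(Y+Z<x)\ge\P(Y<sx)\P(Z<(1-s)x)$ we get
\[
\up(Y+Z)\le us^{-\rho}+v(1-s)^{-\rho}=(u^\gamma+v^\gamma)^{1+\rho},
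\]
which proves \eqref{sub}.

For finite $n$ the corollary follows from Lemma \ref{super} and \eqref{sub} by induction. Next,
\[
T_n\le T_\infty\le T_n+C\beta^n\sum_{k\ge0}\beta^kB_{n+k+1}.
\]
The last series is independent of $T_n$. By Theorem \ref{main} with $A\equiv\beta$, it is a.s.\ finite and $\IED^\rho_L(\mu)$, with $\mu<\infty$ not depending on $n$. Hence, by \eqref{sub},
\[
\Lambda_n^\gamma\le\lo(T_\infty)^\gamma\le\up(T_\infty)^\gamma\le\Lambda_n^\gamma+(C\beta^n)^{\rho\gamma}\mu^\gamma.
\]
Let $n\to\infty$.
\end{proof}

\section{ARMA models and lower envelopes}\label{sec:arma}

We treat two models at once.
\begin{itemize}
\item[(M)] $X_n=\sum_{k=0}^{n-1}\psi_kB_{n-k}$, under the assumptions of Corollary \ref{series}. Here we put $X=T_\infty$ and $\Lambda=\Lambda_\infty$.
\item[(R)] $X_0=0$ and $X_n=A_nX_{n-1}+B_n$, under the assumptions of Theorem \ref{main}, with $A\le\beta$ a.s.\ for some $\beta\in(0,1)$. Here we put $X=S$ and $C=1$, and $\Lambda$ is given by \eqref{Lambda}.
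\end{itemize}

Model (M) includes every ARMA sequence
\[
X_n=\sum_{i=1}^p\phi_iX_{n-i}+B_n+\sum_{j=1}^q\theta_jB_{n-j},\qquad X_n=B_n=0\ \text{ for }n\le0,
\]
with nonnegative coefficients for which $\Phi(z)=1-\sum_i\phi_iz^i$ has no zeros in $\{|z|\le1\}$. In this case the $\psi_k$ are the Taylor coefficients of $(1+\sum_j\theta_jz^j)/\Phi(z)$. They are nonnegative because $1/\Phi=\sum_{m\ge0}(1-\Phi)^m$ near $0$, and geometrically bounded because the radius of convergence exceeds $1$.

\begin{thm}\label{envelope}
Let $x_n>0$ satisfy $x_n\to0$ and $H(x_n)/\log n\to1$. In both models,
\[
\liminf_{n\to\infty}\frac{X_n}{x_n}=\Lambda^{1/\rho},\quad\text{a.s.}
\]
\end{thm}

Taking $x_n=g(1/\log n)$, where $g$ is an asymptotic inverse of $x^\rho L(x)$, we recover \cite[Thms.~6.3 and~7.8]{BKT19}. Those theorems assume that all moments of $\log^+B_1$ are finite, while we use only the first. A lower envelope theorem for the affine recursion under more general dependence is in \cite[Sect.~6]{BKT22}. As in \cite{BKT19}, we use the Borel--Cantelli lemma for one bound and independent blocks for the other. The past of each block is handled by the argument of the Feller--Chung lemma (see \cite{CT}), which is written out in \eqref{FC}.

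\begin{proof}
In both models $X_n$ has the law of the $n$-th partial sum of the series defining $X$. Hence
\begin{equation}\label{mono}
\P(X<x)\le\P(X_n<x)\le\P(X_k<x),\qquad k\le n.
\end{equation}
Corollary \ref{series} shows that $\sup_k\lo(X_k)\ge\Lambda$. In model (R) we apply it with $\psi_i=a^i$, using $X_k\ge\sum_{0\le i<k}a^iB_{k-i}$.

Suppose that $0<c<\Lambda^{1/\rho}$. Choose $k$ and $\eta$ with $1<\eta<c^{-\rho}\lo(X_k)$. By \eqref{mono} and \eqref{scale}, $\P(X_n<cx_n)\le n^{-\eta}$ for large $n$. So $\liminf X_n/x_n\ge c$ a.s., by the Borel--Cantelli lemma. This proves the lower bound, which is trivial when $\Lambda=0$.

Now let $c>\Lambda^{1/\rho}$ and $\eps>0$. Choose $\delta>0$ with $c^{-\rho}\Lambda<1-2\delta$. Since $X$ is $\IED^\rho_L(\Lambda)$, we have $\P(X<cx_n)\ge n^{-1+2\delta}$ for large $n$. Also $x_n\ge1/n$ for large $n$, because $H(x)\ge x^{-\rho/2}$ for small $x$.

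For $m<n$, let $X_{m,n}$ be the value of $X_n$ when $B_1,\dots,B_m$ are replaced by $0$. It depends only on the coefficients with indices $m+1,\dots,n$ and has the law of $X_{n-m}$. Moreover,
\[
X_n\le X_{m,n}+C\beta^{n-m}R_m,\qquad R_m=\sum_{i=1}^m\beta^{m-i}B_i.
\]
Every $R_m$ is stochastically smaller than the a.s.\ finite variable $R=\sum_{i\ge1}\beta^{i-1}B_i$.

For a large integer $N$ put $d=\lfloor N^\delta\rfloor$, $J=\lfloor N/d\rfloor$ and $n_j=N+jd$, so that $n_J\le2N$. For $1\le j\le J$ let
\[
D_j=\{X_{n_{j-1},n_j}<cx_{n_j}\},\qquad E_j=\{C\beta^dR_{n_{j-1}}\le\eps x_{n_j}\}.
\]
The events $D_j$ are independent, and $\sum_j\P(D_j)\ge J(2N)^{-1+2\delta}\to\infty$ by \eqref{mono}. Hence $\P(\bigcup_jD_j)\to1$ as $N\to\infty$. Furthermore,
\[
\P(E_j)\ge p_N:=\P(2NC\beta^dR\le\eps)\to1.
\]
The events $D_j'=D_j\setminus\bigcup_{j<i\le J}D_i$ partition $\bigcup_jD_j$. The event $D'_j$ depends only on indices greater than $n_{j-1}$, so it is independent of $E_j$. Therefore
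\begin{equation}\label{FC}
\P\big(X_n<(c+\eps)x_n\text{ for some }n>N\big)\ge\sum_{j=1}^J\P(D_j'\cap E_j)\ge p_N\,\P\Big(\bigcup_{j=1}^JD_j\Big)\to1.
\end{equation}
The left side is nonincreasing in $N$, so it equals $1$ for every $N$. Thus $\liminf X_n/x_n\le c+\eps$ a.s. Let $\eps\downarrow0$ and $c\downarrow\Lambda^{1/\rho}$.
\end{proof}

\end{document}
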